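\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}{Open Problem}[section]
\newtheorem*{main}{Main Theorem}
\newcommand{\Sort}{\mathrm{Sort}}
\newcommand{\Perm}{\mathfrak{S}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{\bar t}

\title{Counting the permutations sorted by the\\ $213$-, $231$- and $312$-machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Sorting with two stacks in series is still poorly understood, and much work has gone into deterministic devices that are easier to analyze. The best known is West's \cite{We}, which passes the input twice through an increasing stack. Cerbai, Claesson and Ferrari \cite{CCF} let the first stack avoid an arbitrary pattern $\sigma=\sigma_1\cdots\sigma_k$ instead. Their device is the \emph{$\sigma$-machine}, and $\Sort(\sigma)$ is the set of permutations that it sorts.

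The main theorem of \cite{CCF} and of Cerbai's thesis \cite{Ce1} says that, for $k\ge3$, the set $\Sort(\sigma)$ is a class exactly when $\sigma_2\sigma_1\sigma_3\cdots\sigma_k$ contains $231$. In that case it consists of the permutations avoiding $132$ and the reverse of $\sigma$, and it can be counted. This leaves $\mathfrak c_k$ patterns of each length $k\ge3$, where $\mathfrak c_k$ is the Catalan number. To our knowledge only two of them have been solved, namely $123$ \cite{CCF} and $132$ \cite{CCFS}. Other work deals with pairs of patterns \cite{BCKV,Bao} or with different restrictions on the stack \cite{DZ,Zh}. The first open case is a problem posed in \cite{Ce1}:

\begin{center}
\textit{How many permutations are sorted by the $213$-, $231$- and $312$-machines?}
\end{center}

We answer this question, and so complete the enumeration for patterns of length three. We also solve an infinite family of longer patterns.

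\begin{main}
The series $F^\sigma(t)=\sum_{n\ge0}|\Sort_n(\sigma)|t^n$ is algebraic, with an explicit formula, for $\sigma=213$, for $\sigma=312$, and for every $\sigma=(12\ominus\delta)\oplus\eta$ with $\delta$ nonempty, in particular for $\sigma=231$.
\end{main}

The paper is organized as follows.

In Section~\ref{s:prelim} we describe how a sortable permutation can be extended by one entry.

The patterns $(12\ominus\delta)\oplus\eta$ are solved in Section~\ref{s:231} (Theorems~\ref{t:231} and~\ref{t:sum}). They account for $\mathfrak c_{k-1}-\mathfrak c_{k-2}$ of the non-classes of length $k$. They include all the patterns $12\ominus\delta$, which were singled out in \cite{Ce1,Ce2} as likely to be the hardest.

The pattern $213$ is solved in Section~\ref{s:213} (Theorem~\ref{t:213}), in terms of West's $2$-stack sortable permutations.

The pattern $312$ is solved in Section~\ref{s:312}, where we also settle two conjectures. The data in \cite{CCF,Ce1} suggested that $\Sort(312)$ is equinumerous with the $312$-avoiding ascent sequences, and a refinement involving Fishburn permutations and pairs of statistics was proposed in \cite{Ce2}. We prove the refined statement (Theorem~\ref{t:equi}). We then compute the common generating function (Theorem~\ref{t:312}), which Guttmann and Kot\v{e}\v{s}ovec \cite{GK} had guessed from the first terms.

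The tools we use to solve functional equations are known. They are the kernel and quadratic methods, for which see \cite{BJ}, and Tutte's invariants in the form developed by Bernardi, Bousquet-M\'elou and Raschel \cite{BBR}. We do not decide whether $F^\sigma$ is algebraic for every $\sigma$; see Section~\ref{s:open}.

\section{Preliminaries}\label{s:prelim}

As in \cite{Ce1}, $\rev$ denotes the reverse, $\oplus$ and $\ominus$ are the direct and skew sums, $\pi\ge\tau$ means that $\pi$ contains $\tau$, and $\Perm(B)$ is the set of permutations avoiding the patterns in $B$. For a word $U$ and an entry $x$, we write $U>x$ if every entry of $U$ exceeds $x$, and similarly for two words. We abbreviate left-to-right and right-to-left to ltr and rtl. Apart from the notation of this section, letters are local to each section.

The first stack of the $\sigma$-machine must avoid $\sigma$ from top to bottom. Before each push it pops as few entries as this requires, and at the end it is emptied. The input is \emph{sortable} if the output of this stack avoids $231$, since exactly then the second stack sorts it.

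Stop the first stack just after the last entry of the input $\pi$ has been pushed. Let $S$ be its content from bottom to top, so that $S$ avoids $\rev(\sigma)$. Let $P$ be the word of popped entries, the most recent first. Then $w=SP$ is the reverse of the output, and $\pi$ is sortable if and only if $w$ avoids $132$.

Now append an entry $x$ to $\pi$. Let $U$ be the longest prefix of $S$ such that $Ux$ avoids $\rev(\sigma)$, and write $w=UV$. The stack becomes $Ux$, and $w$ becomes $UxV$. Hence prefixes of sortable permutations are sortable. A \emph{move} is a choice of the relative value of $x$ for which $UxV$ still avoids $132$. Sortable permutations of length $n$ correspond to sequences of $n$ moves from the empty permutation.

The variable $t$ always marks moves. If $f(s)$ counts the sequences of moves from a state $s$, then
\begin{equation}\label{e:rec}
f(s)=1+t\sum_{\text{moves }s\to s'}f(s'),
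\end{equation}
and this system has only one solution in power series.

\begin{lemma}\label{l:ins}
Suppose that $UV$ avoids $132$. Then $UxV$ avoids $132$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $U>x$, and the entries of $V$ greater than $x$ are increasing;
\item[(ii)] $U=U'U''$ with $U'>x>U''$ and $U''$ nonempty, and no entry of $V$ lies between $\min U''$ and $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The entry $x$ is the $2$ of no occurrence of $132$ exactly when $U=U'U''$ with $U'>x>U''$. It is then the $3$ of no occurrence exactly when $U''$ is empty or $V$ has no entry between $\min U''$ and $x$. It is the $1$ of no occurrence exactly when the larger entries of $V$ are increasing, which is automatic if $U''$ is nonempty.
\end{proof}

A \emph{token} is an entry of $P$ that is smaller than $\min S$ and not smaller than the first entry of $P$.

\begin{lemma}\label{l:tok}
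Suppose that $\sigma_1\ne1$ and that there are $g$ tokens. Then there are $g+1$ moves with $x<S$, one in each gap determined by the tokens. These moves pop nothing, and the tokens below $x$ are the new tokens.
\end{lemma}
\begin{proof}
Nothing is popped, since $\rev(\sigma)$ does not end with its minimum. If $P$ is empty we are done, so let $y$ be its first entry. Since $w$ avoids $132$, the entries of $P$ that are at least $y$ are increasing, and those below $y$ are smaller than $\min S$. Each of the latter forms an inversion with $y$. So Lemma~\ref{l:ins}(i) says that $x$ exceeds all entries of $P$ below $y$. The tokens cut the remaining range into $g+1$ gaps.
\end{proof}

\section{The $231$-machine and its generalizations}\label{s:231}

Let $\sigma=(12\ominus\delta)\oplus\eta$, with $\delta$ nonempty. Put $\gamma=\rev(\delta)$ and $\alpha=\rev(\eta)$, so that $\rev(\sigma)=\alpha\ominus(\gamma\oplus21)$.

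\subsection{Structural description of $\Sort(\sigma)$}

Call a $132$-avoiding permutation a \emph{forest}. A forest is uniquely a skew sum of \emph{trees}, which are the permutations $[H]=H\oplus1$ with $H$ a forest. We write skew sums of forests by juxtaposition, and a \emph{suffix} of a forest always consists of whole trees.

A \emph{push} replaces a forest $G'G''$ by $G'[G'']$, where $G''$ may be empty. Every forest is built from the empty one by a unique sequence of pushes, which adds its entries from left to right.

For an entry $c$ of a forest, let $H_c$ be the longest factor of smaller entries that ends just before $c$, and let $L_c$ be the prefix preceding $H_c$. The avoidance of $132$ gives $L_c>c$, and shows that no later entry lies between $\min H_c$ and $c$.

Write $S=G_0G$, where $G$ is the longest suffix such that no entry of $P$ lies between $\min G$ and $\max G$. We take the pair $(G_0,G)$ as the state.

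\begin{lemma}\label{l:moves231}
The moves from $(G_0,G)$ are the following, each occurring once:
\begin{enumerate}
\item[(a)] to $(G_0,G'[G''])$, for each factorization $G=G'G''$;
\item[(b)] to $(L_c,H'[H''])$, for each entry $c$ of $S$ with $L_c\ge\alpha$ and each factorization $H_c=H'H''$ with $H''\ge\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The last popped entry is greater than the entry that forced it out, and the latter is still in $S$. So there are no tokens. By Lemma~\ref{l:tok} there is one move with $x<S$, which is (a) with $G''$ empty.

Any other move that pops nothing satisfies Lemma~\ref{l:ins}(ii) with $U=S$. So $x$ is immediately above a nonempty suffix $G''$ of $G$ in value. Conversely, such an $x$ pops nothing, because no larger entry of $S$ is preceded by an entry smaller than $x$. These are the other moves (a).

Suppose that a move pops something, and let $c$ be the entry following $U$. Then $Ucx$ has an occurrence of $\rev(\sigma)$ ending with $cx$. So $c>x$, and the entries of $U$ below $x$ contain $\gamma$. By Lemma~\ref{l:ins}(ii), these entries form a suffix $H''$ of $H_c$, and $x$ is immediately above $H''$. The copy of $\alpha$ is greater than $c$, so it lies in $L_c$.

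Conversely, given $c$ and $H''$ as in (b), put $x$ immediately above $H''$. Then $U=L_cH_c$, and Lemma~\ref{l:ins}(ii) holds. The popped entry $c$ separates $L_c$ from $H'[H'']$ in value, and no popped entry lies within the range of $H'[H'']$.
\end{proof}

Let $\kappa(G)$ be the number of suffixes of $G$ that contain $\gamma$. Let $\mathcal V$ be the set of forests in which every $H_c$ avoids $\gamma$. Define power series $a_m$ and $b_m$, for $m\ge0$, by
\begin{equation}\label{e:ab}
b_m=1+t\sum_{i=1}^m a_ib_{m-i+1},\qquad
a_m=\sum_{V\in\mathcal V}t^{|V|}\,b_{m+\kappa(V)}.
\end{equation}
Put $\Phi(G)=\prod_c b_{\kappa(H_c)}$, the product being over all entries of $G$. Let $\Phi_\alpha(G)$ be the same product restricted to the entries with $L_c\ge\alpha$. Finally, let $h(G)=\sum_K t^{|K|-|G|}\Phi(K)$, where $K$ ranges over the forests obtained from $G$ by zero or more pushes.

\begin{lemma}\label{l:h}
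Suppose that $G$ has $m$ trees, and that either $m=0$ or the last tree contains $\gamma$. Then $h(G)=a_m\Phi(G)$.
\end{lemma}
\begin{proof}
We argue modulo $t^n$, by induction on $n$. Cut a sequence of pushes just before the first one with $G''\ge\gamma$, if there is one. The earlier pushes leave $G$ untouched and append an arbitrary $V\in\mathcal V$. We have $\Phi(GV)=\Phi(G)$ and $k:=\kappa(GV)=m+\kappa(V)$.

In the next push, $G''$ starts at the $i$-th tree for some $1\le i\le k$. The result has $i$ trees, its last tree contains $\gamma$, and its weight is $\Phi(G)b_{k-i+1}$. By induction, the total contribution of $V$ is
\[
t^{|V|}\Phi(G)\Bigl(1+t\sum_{i=1}^ka_ib_{k-i+1}\Bigr)=t^{|V|}\Phi(G)b_k .
\]
Now sum over $V$.
\end{proof}

\begin{lemma}\label{l:weights}
We have $F^\sigma=\sum_K t^{|K|}\Phi_\alpha(K)$, summed over all forests. In particular $F^{12\ominus\delta}=a_0$.
\end{lemma}
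\begin{proof}
Put $f(G_0,G)=\sum_K t^{|K|-|G|}\Phi_\alpha(G_0K)$, with $K$ obtained from $G$ by pushes. It suffices to check \eqref{e:rec}. The terms with $K\neq G$ account for the moves (a). So we must show that the moves (b) contribute $\Phi_\alpha(S)-1$.

If $L_c\ge\alpha$, then $f(L_c,\cdot)=\Phi_\alpha(L_c)h(\cdot)$. Put $k=\kappa(H_c)$. By Lemma~\ref{l:h}, the moves at $c$ contribute
\[
\Phi_\alpha(L_c)\Phi(H_c)\,t\sum_{i=1}^ka_ib_{k-i+1}
=\Phi_\alpha(L_cH_c)(b_k-1)
=\Phi_\alpha(L_c[H_c])-\Phi_\alpha(L_cH_c).
\]
If $L_c$ avoids $\alpha$, there are no moves at $c$ and the last difference is zero. The forests $L_cH_c$ and $L_c[H_c]$ are consecutive prefixes of $S$, so the sum over $c$ telescopes to $\Phi_\alpha(S)-1$.
\end{proof}

\subsection{Enumeration of $\Sort(\sigma)$}

For a nonempty pattern $\tau$, let $A_\tau(t,v)$ count the forests avoiding $\rev(\tau)$, with $t$ marking entries and $v$ marking trees. This series is algebraic. Indeed, classify forests by the set of patterns of length at most $|\tau|$ that they contain. The classes of $GG'$ and $[G]$ depend only on those of $G$ and $G'$, so the decomposition into trees gives a finite polynomial system.

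\begin{theorem}\label{t:231}
Let $A=A_\delta(t,1)$, $p=tA/(1-tA)$ and $q=t(1+p)^2-p$. Let $Y$ be the unique power series with constant term $1$ such that
\[
qY=(Y-Y^2-p)(Y^3+pY-p).
\]
Then
\[
F^{12\ominus\delta}(t)=A\left(1+\frac{(2Y-1)(Y-Y^2-p)}{pY}\right).
\]
For $\sigma=231$ we have $A=1$, $p=t/(1-t)$ and $q=p^2$.
\end{theorem}
\begin{proof}
The trees in $\mathcal V$ are counted by $N=tA$. The forests $V\in\mathcal V$ with $\kappa(V)=0$ are counted by $A$, and the nonempty ones with $\kappa(V)\le1$ by $NA$. So those with $\kappa(V)=j\ge1$ are counted by $N^{j-1}\theta$, where $\theta=1-A+NA$. Hence
\[
a_m=Ab_m+\theta\sum_{j\ge1}N^{j-1}b_{m+j}.
\]
With $B(u)=\sum_{m\ge1}b_mu^{m-1}$, we get $a_0=A+\theta B(N)$, and \eqref{e:ab} becomes
\[
B(u)=\frac1{1-u}+tB(u)\left(AB(u)+\theta\,\frac{B(u)-B(N)}{u-N}\right).
\]
Note that $q=t\theta/(1-N)^2$. Put $\Omega(z)=(1-N)B(N+(1-N)z)$ and $c=q\,\Omega(0)$. Then $a_0=A(1+c/p)$ and
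\begin{equation}\label{e:quad}
(pz+q)\Omega^2-(z+c)\Omega+\frac z{1-z}=0 .
\end{equation}

There is a unique $Z\in t\Q[[t]]$ with $Z+c=2(pZ+q)\Omega(Z)$. Differentiating \eqref{e:quad} at $z=Z$ gives $p\,\Omega(Z)^2-\Omega(Z)+(1-Z)^{-2}=0$. Put $Y=1/((1-Z)\Omega(Z))=1+O(t)$. These two relations, together with \eqref{e:quad} at $z=Z$, become
\[
(1-Z)Y=Y^2+p,\qquad pZ+q=Z(1-Z)Y^2,\qquad c=Z(2Y-1).
\]
The first gives $Z=(Y-Y^2-p)/Y$, and the second then gives $q=Z(Y^3+pY-p)$. This is the stated equation. It determines $Y$, because $Y=1$ is a simple root at $t=0$. The third relation gives the formula.
\end{proof}

Thus $F^{231}=1+t+2t^2+6t^3+23t^4+102t^5+496t^6+\cdots$. The answer depends on $\delta$ only through the counting sequence of $\Perm(231,\delta)$. This explains, for instance, why the rows $3412$ and $3421$ coincide in the tables of \cite{Ce1}.

\begin{theorem}\label{t:sum}
Let $\eta$ be nonempty, $F=F^{12\ominus\delta}(t)$ and $v=1/(1-tF)$. Then
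\[
F^{(12\ominus\delta)\oplus\eta}(t)=F+(v-F)\,A_\eta(t,v).
\]
\end{theorem}
\begin{proof}
We evaluate the sum in Lemma~\ref{l:weights}. Forests avoiding $\alpha$ contribute $A_\eta(t,1)$. In any other forest, let $K_0$ be the shortest prefix containing $\alpha$, and let $r$ be its number of trees.

The entries of $K_0$ have weight $1$ in $\Phi_\alpha$. So does each later entry $c$ for which $H_c$ meets $K_0$. If there are $j$ such later entries, the numbers of trees just after their pushes form an arbitrary sequence $r\ge i_1\ge\dots\ge i_j\ge1$. Before, between and after these pushes we append arbitrary forests, each of total weight $F$. So the extensions of $K_0$ are counted by $F\sum_j\binom{r-1+j}{j}(tF)^j=Fv^r$. Hence $F^\sigma=A_\eta(t,1)+FM$, where $M=\sum_{K_0}t^{|K_0|}v^r$.

Applying one push in all possible ways to the forests avoiding $\alpha$ produces each $K_0$ once, and each nonempty forest avoiding $\alpha$ once. Therefore
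\[
M+A_\eta(t,v)-1=tv\,\frac{vA_\eta(t,v)-A_\eta(t,1)}{v-1}=\frac{vA_\eta(t,v)-A_\eta(t,1)}{F},
\]
and the formula follows.
\end{proof}

\section{The $213$-machine}\label{s:213}

\subsection{Structural description of $\Sort(213)$}

Here $S$ avoids $132$ and $312$, so each of its entries is an ltr-minimum or an ltr-maximum of $S$. Let $s_0>s_1>\dots>s_k$ be the ltr-minima. For $j<k$, let $g_j$ be the number of entries of $P$ between $s_{j+1}$ and $s_j$ in value. Let $g_k$ be the number of tokens. The permutation $1$ has label $(0)$.

\begin{lemma}\label{l:moves213}
The moves from the label $(g_0,\dots,g_k)$ lead to:
\begin{enumerate}
\item[(a)] $(g_0,\dots,g_{k-1},g',g'')$, for each decomposition $g_k=g'+g''$;
\item[(b)] $(g_0,\dots,g_{j-1},g',g''+1)$, for each $j<k$ and each decomposition $g_j=g'+g''$;
\item[(c)] the same label, once, provided that $g_0=\dots=g_{k-1}=0$.
\end{enumerate}
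The moves (c) are exactly those with $x>s_0$.
\end{lemma}
\begin{proof}
Lemma~\ref{l:tok} gives (a). If $s_{j+1}<x<s_j$, then $U$ ends just before $s_{j+1}$, and $U>x$. Since $V$ begins with $s_{j+1}<x$, its entries above $x$ are increasing. So all $g_j+1$ gaps are allowed. The new tokens are $s_{j+1}$ and the $g''$ entries between $s_{j+1}$ and $x$. This gives (b).

If $s_0<x<\max S$, then the first entry $c>x$ of $S$ is not popped, and $s_0cx$ is an occurrence of $132$. If $x>S$, nothing is popped. Lemma~\ref{l:ins}(ii) then requires that $x$ be immediately above $\max S$, and that no entry of $P$ lie between $s_k$ and $\max S$. The ltr-maxima of $S$ have consecutive values, since each is created immediately above the previous one and they are popped in decreasing order. So the condition is $g_0=\dots=g_{k-1}=0$.
\end{proof}

Define power series $a_g,b_g,a^*_g,b^*_g$ as follows, where all sums are over $g'+g''=g$:
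\begin{align*}
a_g&=1+t\sum b_{g'}a_{g''}, &
a^*_g&=1+ta^*_g+tb^*_0a^*_g+t\sum_{g'\ge1}b^*_{g'}a_{g''},\\
b_g&=1+t\sum b_{g'}a_{g''+1}, &
b^*_g&=1+tb^*_0a^*_{g+1}+t\sum_{g'\ge1}b^*_{g'}a_{g''+1}.
\end{align*}

\begin{lemma}\label{l:prod}
The sequences of moves from $(g_0,\dots,g_k)$ are counted by $b_{g_0}\cdots b_{g_{k-1}}a_{g_k}$, where the factor in position $j$ is starred if $g_0=\dots=g_{j-1}=0$. If the moves (c) are forbidden, the same holds with no stars.
\end{lemma}
\begin{proof}
We check \eqref{e:rec}. Let $\Pi_j$ be the product of the factors in positions less than $j$. By the defining equations, the moves (b) in position $j$ contribute $\Pi_{j+1}-\Pi_j$, and the moves (a) and (c) together contribute $\Pi_{k+1}-\Pi_k$. The total is $\Pi_{k+1}-1$.
\end{proof}

\subsection{Enumeration of $\Sort(213)$}

Zeilberger \cite{Ze} proved that
\[
W=F^{21}(t)=1+\sum_{n\ge1}\frac{2\,(3n)!}{(n+1)!\,(2n+1)!}\,t^n .
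\]
This series is algebraic: $W=3T-T^2-1$, where $T=1+tT^3$.

\begin{theorem}\label{t:213}
We have
\[
F^{213}(t)=1+\frac t2\left(W+2-\sqrt{W^2-\frac{4t(W+1)}{1-t}}\,\right).
\]
\end{theorem}
\begin{proof}
Put $\psi=a_0^*$ and $\beta=b_0^*$, so that $F^{213}=1+t\psi$. Sequences without moves (c) give the sortable permutations that begin with their maximum. Above such an entry the $213$-stack acts as a $21$-stack, so $a_0=W$.

Let $A(u)=\sum_g a_gu^g$, and define $B,A^*,B^*$ likewise. Write $\Delta f=(f(u)-f(0))/u$ and $H=(1-u)A-1$. The unstarred equations read $H=t(1-u)AB$ and $(1-u)B(1-t\Delta A)=1$. Hence
\begin{equation}\label{e:A}
H\,\bigl(u-t(A-W)\bigr)=tuA .
\end{equation}
The starred equations read
\[
(B^*-\beta)(1-t\Delta A)=\frac1{1-u}-\beta(1-t\Delta A^*),\qquad
(1-t-t\beta)A^*=\frac1{1-u}+t(B^*-\beta)A .
\]
At $u=0$ the second gives $1-t-t\beta=1/\psi$. Eliminating $B^*$, we obtain
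\[
(u/\psi-t\beta H)\,A^*=uA-\beta H\,(u+t\psi).
\]

Let $U\in t\Q[[t]]$ be the solution of $U=t\psi\beta H(U)$. It is nonzero, as $H(0)=W-1\neq0$. Setting $u=U$ gives $A(U)=1+U/(t\psi)$. So $H(U)=U(1-U-t\psi)/(t\psi)$, and the definition of $U$ gives $U=1-1/\beta-t\psi$. Now \eqref{e:A} at $u=U$ becomes
\[
U(1-1/\psi)+t(W-1)=t(\beta-1).
\]
Since $1-1/\psi=t(1+\beta)$, this simplifies to $W+1-\psi=1/\beta$. Eliminating $\beta$, we find
\[
\psi^2-(W+2)\psi+\frac{W+1}{1-t}=0 .
\]
The root with constant term $1$ gives the stated formula.
\end{proof}

Thus $F^{213}=1+t+2t^2+5t^3+16t^4+62t^5+273t^6+1307t^7+6626t^8+\cdots$.

\section{The $312$-machine}\label{s:312}

Write $\tb=1-t$. We use matrices over $\Q[[t]]$, indexed by $0,1,2,\dots$, whose rows have finite support modulo each power of $t$. They form a ring that acts on column vectors. Define the shifts $(Df)_g=f_{g+1}$ and $(Xf)_g=f_{g-1}$, with $(Xf)_0=0$. Then $DX=1$. Put $\Lambda=(1-X)^{-1}$, $e=(1,0,0,\dots)^{\mathsf T}$ and $\one=\Lambda e=(1,1,\dots)^{\mathsf T}$.

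Call a pair $(Q,R)$ of matrices divisible by $t$ \emph{balanced} if
\begin{align}
QR&=t\bigl((1-Q)^{-1}+(1-R)^{-1}-1-1/\tb\,\bigr),\label{e:b1}\\
e^{\mathsf T}R&=t\,e^{\mathsf T}(1-Q)^{-1},\qquad Q\one=t(1-R)^{-1}\one.\label{e:b2}
\end{align}
We will attach one balanced pair to the machine and another to ascent sequences. The next lemma then compares the two.

\begin{lemma}\label{l:bal}
The series $M(u,v)=e^{\mathsf T}(1-uQ)^{-1}(1-vR)^{-1}\one$ is the same for all balanced pairs, and it is symmetric in $u$ and $v$. With $B(u)=M(u,1)$, we have $B(0)=1+tM(1,1)$ and
\begin{equation}\label{e:ker}
\Pi(u,v)M(u,v)=(1-u)(1-v)+tu(1-u)B(u)+tv(1-v)B(v),
\end{equation}
where
\[
\Pi(u,v)=(1-u)(1-v)\Bigl(1+\frac{tuv}{\tb}\Bigr)+tuv(1-uv)
=\frac{(\tb+tuv)(1-tu)(1-tv)-\tb^2}{t\tb}.
\]
\end{lemma}
\begin{proof}
The series $\mu_{k,l}=e^{\mathsf T}Q^kR^l\one$ is divisible by $t^{k+l}$, and $\mu_{0,0}=1$. By \eqref{e:b2} and \eqref{e:b1},
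\begin{gather*}
\mu_{0,l+1}=t\sum_{i\ge0}\mu_{i,l},\qquad \mu_{k+1,0}=t\sum_{i\ge0}\mu_{k,i},\\
\mu_{k+1,l+1}=t\Bigl(\sum_{i\ge k}\mu_{i,l}+\sum_{i\ge l}\mu_{k,i}-(1+1/\tb)\mu_{k,l}\Bigr).
\end{gather*}
This system determines the $\mu_{k,l}$ order by order in $t$, and it is symmetric. Its first equation gives the value of $B(0)$. Multiplying by $u^kv^l$ and summing gives \eqref{e:ker}.
\end{proof}

\subsection{Structural description of $\Sort(312)$}

Here $S$ avoids $132$ and $213$, so $S=I_1\cdots I_k$ for increasing \emph{runs} $I_1>\dots>I_k$. No entry of $P$ lies within the range of a run, since $w$ avoids $132$.

\begin{lemma}\label{l:moves312}
Each move of Lemma~\ref{l:tok} starts a new run. The other moves are the \emph{extensions}, one for each run $I_j$: the entry $x$ is immediately above $\max I_j$, and it pops $I_{j+1},\dots,I_k$. If $j=k$, the tokens do not change. If $j<k$, the new tokens are the entries of $I_{j+1}$ and the entries of $P$ between $I_{j+1}$ and $I_j$ in value.
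\end{lemma}
\begin{proof}
Suppose that $x>\min S$, and let $j$ be least with $x>\min I_j$. Then $I_1\cdots I_jx$ avoids $213$. If $j<k$, the entries $\min I_j$, $\min I_{j+1}$, $x$ form an occurrence of $213$. So $U=I_1\cdots I_j$, and Lemma~\ref{l:ins}(ii) holds exactly when $x$ is immediately above $\max I_j$. When $j<k$, the new first entry of $P$ is $\min I_{j+1}$, which gives the tokens.
\end{proof}

Start from a state with one run and $g$ tokens. Let $E_g$ count the sequences of moves that never extend $I_1$. Let $Q_{g,g'}$ count those whose last move is their only extension of $I_1$, and which end with $g'$ tokens. Let $K$ be the matrix with columns $E,QE,Q^2E,\dots$. Then $K_{g,s}$ counts the sequences with exactly $s$ extensions of $I_1$, and
\[
Ke=E,\qquad KX=QK .
\]

A sequence counted by $Q$ is either a single extension, or starts a second run that leaves some number $l$ of tokens above it. Until $I_1$ is extended, the second run behaves as a first run with $g-l$ tokens. If it is extended $s$ times, then extending $I_1$ leaves $l+s+1$ tokens. Hence
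\[
Q=t+t^2T,\qquad\text{where}\quad T=\sum_{l\ge0}X^lKD^{l+1}.
\]
Put $R=t\Lambda(1-Q)^{-1}$. By the same decomposition, $R^n\one$ counts the sequences that never extend $I_1$ and end with $n+1$ runs. So $E=(1-R)^{-1}\one$.

The ltr-maxima of the input $\pi$ are the entries of $I_1$, and its rtl-maxima are the last entries of the runs. Therefore
\begin{equation}\label{e:stat}
e^{\mathsf T}(1-uQ)^{-1}(1-vR)^{-1}\one=\sum_{\emptyset\ne\pi\in\Sort(312)}t^{|\pi|-1}u^{\mathrm{ltrmax}(\pi)-1}v^{\mathrm{rtlmax}(\pi)-1}.
\end{equation}

\begin{lemma}\label{l:machine}
This pair $(Q,R)$ is balanced.
\end{lemma}
\begin{proof}
We have $e^{\mathsf T}\Lambda=e^{\mathsf T}$. Also $T\one=\Lambda(1-Q)^{-1}E$, so $Q\one=t\one+tRE=tE$. This proves \eqref{e:b2}.

From $T=KD+XTD$ we get $Te=0$ and $TX-XT=K$. So $Qe=te$ and $QX-XQ=t^2K$. Put
\[
N=(1-Q)(1-X)-t=(1-Q)(1-X)(1-R),\qquad C=NTX-XNT.
\]
Then $NE=(1-Q)e=\tb e$. Using $K(1-X)=(1-Q)K$, we find
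\[
C=-t^2K(1-X)T+NK=(1-Q)\bigl((1+t)K-XK-KQ\bigr)-tK .
\]
Moreover,
\[
(XK+KQ)X=(XQ+t^2K)K+QKQ=Q(XK+KQ).
\]
Hence $CX=QC$. Since $Ce=NE=\tb e$, it follows that $CX^ne=t^n\tb e$ for all $n$, and so $C(X-t)=0$.

Thus $NT(X-t)$ commutes with $X$. It sends $e$ to $NE=\tb e$, and the vectors $X^ne$ are the unit vectors, so $NT(X-t)=\tb$. As $N(1-R)^{-1}R=t$, this says that
\[
(Q-t)(X-t)=t\tb\,(1-R)^{-1}R .
\]
Multiply on the right by $R$, and substitute $(X-t)R=\tb R-t(1-Q)^{-1}$. We obtain
\[
\tb QR-t\tb R-t\tb(1-Q)^{-1}+t=t\tb\bigl((1-R)^{-1}-1-R\bigr),
\]
which is \eqref{e:b1}.
\end{proof}

\subsection{Ascent sequences and Fishburn permutations}

An \emph{ascent sequence} is a word $x_1\cdots x_n$ of positive integers with $x_1=1$ and $x_{k+1}\le2+\mathrm{asc}(x_1\cdots x_k)$, where $\mathrm{asc}$ counts ascents. Let $\mathfrak A(312)$ be the set of those avoiding $312$; when letters start at $0$, this pattern is written $201$. A permutation is \emph{Fishburn} if there are no indices $k<l$ with $\pi_l+1=\pi_k<\pi_{k+1}$. Let $\mathfrak F(3412)$ be the set of those avoiding $3412$. Its rtl-minima and all other extrema below are strict.

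Consider the generating tree with root $(1,0,1)$ and productions
\[
\Omega:\quad(i,j,\varepsilon)\longrightarrow
\begin{cases}
(i+r+1,\,j-r,\,1),\quad 0\le r\le j&\text{(up)},\\
(i,\,j,\,\varepsilon)&\text{(flat)},\\
(r,\,j+\varepsilon,\,0),\quad 1\le r<i&\text{(down)}.
\end{cases}
\]
We call $i$ the \emph{level} of a node. A path from the root has a sequence of levels $i_1\cdots i_n$.

\begin{lemma}\label{l:tree}
The rule $\Omega$ generates both $\mathfrak A(312)$ and $\mathfrak F(3412)$. The ones of the sequence of levels correspond to the ones of the ascent sequence and to the ltr-minima of the permutation. Its rtl-minima correspond to the rtl-minima of the ascent sequence and to the ltr-maxima of the permutation.
\end{lemma}
\begin{proof}
For $x\in\mathfrak A_n(312)$, call a value \emph{allowed} if it can be appended. These are the values up to $2+\mathrm{asc}(x)$ that are not strictly between the two letters of an inversion. Let $i$ of them be at most $x_n$, and let $j+1$ be greater than $x_n$. Put $\varepsilon=1$ if $x_n=\max x$, and $\varepsilon=0$ otherwise.

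The allowed values above $x_n$ form the interval from $\varepsilon+\max x$ to $2+\mathrm{asc}(x)$. Appending one of them forbids nothing and adds a new allowed value at the top, which is an up step. Repeating $x_n$ changes nothing. Appending a smaller value $b$ forbids the values strictly between $b$ and $\max x$, which is a down step. Clearly $x_k=1$ if and only if $i_k=1$. The allowed values up to $x_k$ do not change while the later letters exceed $x_k$, so rtl-minima correspond too.

Fishburn permutations are generated by inserting new maxima into active sites, as in \cite{BCDK}. A site is \emph{active} if it is the first site, or if it follows an entry $b$ such that $b=1$ or $b-1$ is to the left of $b$. For $\pi\in\mathfrak F_n(3412)$, call an active site \emph{allowed} if inserting $n+1$ there creates no $3412$. Let $i$ allowed sites lie to the left of $n$, and $j+1$ to its right. Put $\varepsilon=1$ if the entries from $n$ onwards decrease, and $\varepsilon=0$ otherwise.

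After $n+1$ is inserted, the sites to its left keep their status. A site to its right is allowed exactly when it is active and the entries after it decrease. The site just after $n+1$ is active exactly when $n$ is to the left of $n+1$. Hence inserting to the right of $n$ is an up step, and inserting just before $n$ is a flat step. Inserting further left is a down step, since the site just before $n$ stays allowed only if $\varepsilon=1$. Finally, $k$ is an ltr-minimum if and only if it was inserted first in the word, that is, $i_k=1$. It is an ltr-maximum if and only if all larger entries were inserted to its right, that is, $i_l>i_k$ for all $l>k$.
\end{proof}

Consider paths in the tree that start at a node $(i,j,\varepsilon)$, with $t$ marking steps. Call such a path \emph{high} if all its later nodes have level greater than $i$. We define two matrices, in which $j'$ is the second coordinate of the last node.
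\begin{itemize}
\item $Z_{j,j'}$ counts the high paths, possibly empty, followed by one step to level $i$.
\item $Y_{j,j'}$ counts the nonempty high paths whose last level is the smallest level after the start.
\end{itemize}
Neither matrix depends on $i$ or $\varepsilon$.

Cutting at the rtl-minima of the levels shows that high paths are counted by $(1-Y)^{-1}$. Cutting first at the nodes of level $1$ shows that
\begin{equation}\label{e:stat2}
e^{\mathsf T}(1-uZ)^{-1}(1-vY)^{-1}\one
\end{equation}
counts the paths from the root. Here $u$ marks the ones of the sequence of levels and $v$ marks its rtl-minima, the first of each being unmarked.

\begin{lemma}\label{l:asc}
The pair $(Z,Y)$ is balanced.
\end{lemma}
\begin{proof}
The last step of a path counted by $Z$ keeps the second coordinate, unless the high path before it is nonempty and ends with $\varepsilon=1$. In that case the coordinate grows by one. This happens when the high path ends with an up step followed by flat steps, and such high paths are counted by $(1-Y)^{-1}t\Lambda/\tb$. So
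\begin{equation}\label{e:Z}
(1-Y)Z=t+(t^2/\tb)\,\Lambda(D-1).
\end{equation}

Next take a path counted by $Y$, with last level $i+r+1$, and cut it at each visit to that level. The first piece may be a single up step, counted by $tX^r$. Otherwise it begins with a higher up step. These steps have the same endpoints as the up steps from $(i+r+1,j-r-1,\varepsilon)$, so such pieces are counted by $X^{r+1}(Z-t)$. Each later piece is counted by $Z$. Summing over $r$ gives
\begin{equation}\label{e:Y}
(1-X)Y(1-Z)=t+X(Z-t).
\end{equation}

Since $e^{\mathsf T}X=0$ and $D\one=\one$, these two identities give \eqref{e:b2}. Substituting the value of $YZ$ from \eqref{e:Z} into \eqref{e:Y}, we get $(1-X)Y=Z-(t^2/\tb)(D-1)$. Together with \eqref{e:Z}, this gives
\[
t\Lambda(tD+Z-t)=tY+(t^2/\tb)\Lambda(D-1)=(1-Y)(Z-t).
\]
By \eqref{e:Y} we also have $(D-1)Y=D(1-X)Y=(tD+Z-t)(1-Z)^{-1}$. So multiplying \eqref{e:Z} on the right by $Y$ yields
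\[
(1-Y)ZY=tY+(t/\tb)(1-Y)(Z-t)(1-Z)^{-1}.
\]
Multiplying on the left by $(1-Y)^{-1}$ gives \eqref{e:b1} for $(Z,Y)$.
\end{proof}

\begin{theorem}\label{t:equi}
For every $n\ge1$, the following pairs of statistics have the same joint distribution, and this distribution is symmetric:
\begin{itemize}
\item the numbers of ltr-maxima and of rtl-maxima on $\Sort_n(312)$;
\item the numbers of ones and of rtl-minima on $\mathfrak A_n(312)$;
\item the numbers of ltr-minima and of ltr-maxima on $\mathfrak F_n(3412)$.
\end{itemize}
In particular, the three sets have the same cardinality.
\end{theorem}
\begin{proof}
By Lemmas~\ref{l:bal}, \ref{l:machine} and~\ref{l:asc}, the series \eqref{e:stat} and \eqref{e:stat2} are equal and symmetric. Now apply Lemma~\ref{l:tree}.
\end{proof}

\subsection{Enumeration of $\Sort(312)$}

It remains to solve \eqref{e:ker}. In the language of \cite{BBR}, the next lemma supplies a decoupling function $\varphi$ and an invariant $J$. Put
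\begin{gather*}
\varphi(u)=tu+\frac1u+\frac t{1-u}-\frac{1+t-3t^2}{2\tb},\\
\psi(u)=\frac{t^3(2-t)u^2+t^2(1-5t+3t^2)u}{\tb^2}-\frac t{1-tu},\qquad J=\varphi^2+\psi .
\end{gather*}

\begin{lemma}\label{l:inv}
In the ring obtained from $\Q(t)[u,v]$ by inverting $u$, $1-u$, $1-tu$, $v$, $1-v$ and $1-tv$, we have, modulo $\Pi(u,v)$,
\[
\varphi(u)+\varphi(v)\equiv t^2(1-u)(1-v)/\tb,\qquad J(u)\equiv J(v).
\]
\end{lemma}
\begin{proof}
Put $\omega=\tb+tuv$, which is invertible modulo $\Pi$. The two expressions for $\Pi$ give
\[
(1-tu)(1-tv)\equiv\frac{\tb^2}{\omega},\quad
u+v\equiv\omega-\tb+\frac1t-\frac{\tb^2}{t\omega},\quad
(1-u)(1-v)\equiv-\frac{t\tb\,uv(1-uv)}{\omega}.
\]
Substituting these into $\varphi(u)+\varphi(v)$ proves the first congruence. They also give
\[
\frac{\varphi(u)^2-\varphi(v)^2}{u-v}\equiv t^2\Bigl(\omega-2-\tb+\frac t{\tb}+\frac{1+\tb}{\omega}\Bigr)\equiv-\frac{\psi(u)-\psi(v)}{u-v},
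\]
which proves the second.
\end{proof}

\begin{theorem}\label{t:312}
Let $y=1-3t-3t^2-12t^3-\cdots$ be the unique power series with constant term $1$ such that
\begin{equation}\label{e:cubic}
y^3-(1-3t+t^2)y^2+4t^2(1-t)(y+t)=0 .
\end{equation}
Then
\begin{align*}
8t^4(1-t)\,F^{312}(t)={}&-(4+3t-8t^2+4t^3)\,y^2+4(1-2t+2t^3-3t^4+t^5)\,y\\
&-t\,(1+26t-53t^2+18t^3+17t^4-8t^5).
\end{align*}
\end{theorem}
\begin{proof}
By \eqref{e:stat} and Lemma~\ref{l:bal}, $F^{312}=1+tM(1,1)=B(0)$. Put $\beta(u)=t^3u(1-u)B(u)/\tb$ and $I=\varphi+\beta$.

Let $V=1+tu+\cdots\in\Q(u)[[t]]$ be the root of $\Pi(u,V)=0$. The coefficients of $M$ in $t$ are polynomials in $u$ and $v$, so we may set $v=V$ in \eqref{e:ker}. With Lemma~\ref{l:inv}, this gives $I(u)=-I(V)$. Hence
\[
G=I^2-J=\beta^2+2\beta\varphi-\psi
\]
satisfies $G(u)=G(V)$. Moreover $G\in\Q[u][[t]]$, because the factor $u(1-u)$ of $\beta$ cancels the poles of $\varphi$. If $G_d(u)$ were the first nonconstant coefficient of $G$ in $t$, comparing coefficients of $t^d$ would give $G_d(u)=G_d(1)$, a contradiction. So $G=G(0)$, that is,
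\[
I(u)^2=J(u)+t+2t^3F^{312}/\tb .
\]
Since $I=1/u-1/2+O(t)$, the series $I$ has a zero $U\in2+t\Q[[t]]$. Then $J'(U)=0$ and
\begin{equation}\label{e:FJ}
F^{312}=-\frac{\tb\,(t+J(U))}{2t^3}.
\end{equation}
As $J=(1/u-1/2)^2+O(t)$, the derivative $J'$ has no other zero in $2+t\Q[[t]]$.

We now compute $J(U)$. Put $\xi=(1-2t-y)/\tb=t+4t^2+\cdots$. Then \eqref{e:cubic} becomes $(\xi-t)(1-\tb\xi)^2=4t\tb\,\xi(1-\xi)$. The equation $\Pi(u,v)=0$ can be written as
\begin{equation}\label{e:inv}
tuv^2-(u-\tb)v+\frac{\tb(u-1)}{1-tu}=0 .
\end{equation}
For $u_1=1/\xi$, it therefore has the double root $v_1=(1-\tb\xi)/(2t)$. By the symmetry of $\Pi$, the root of $\Pi(u,v_1)=0$ other than $u_1$ is
\[
u_2=\frac{\tb(v_1-1)\,\xi}{tv_1(1-tv_1)}=2+O(t).
\]
None of $u_1,v_1,u_2$ equals $0$, $1$ or $1/t$. By Lemma~\ref{l:inv}, $J(u_1)=J(v_1)=J(u_2)$. The same lemma shows that, at both points $(u_1,v_1)$ and $(u_2,v_1)$, the vector $(J'(u),-J'(v))$ is a multiple of $(\partial_u\Pi,\partial_v\Pi)$.

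At the first point $\partial_v\Pi=0$, so $J'(v_1)=0$. At the second point $\partial_v\Pi\neq0$, because the discriminant of \eqref{e:inv} at $u=u_2$ is $1+O(t)$. So the multiplier there is zero, and $J'(u_2)=0$. Hence $u_2=U$ and $J(U)=J(1/\xi)$.

Finally, \eqref{e:cubic} gives
\[
\frac t\xi=y^2+t\tb(y+1+2t),\quad
\frac{t^2\tb}{1-\xi}=y^2-\tb^2y+t\tb(1+3t),\quad
\frac{4t^2\tb^2}{\xi-t}=y^2+4t^2\tb .
\]
These turn $J(1/\xi)$ into a polynomial in $y$. Reducing it modulo \eqref{e:cubic} and substituting into \eqref{e:FJ} gives the stated formula.
\end{proof}

Thus $F^{312}=1+t+2t^2+5t^3+15t^4+52t^5+201t^6+\cdots$, which is sequence A202062 of the OEIS. Eliminating $y$ shows that
\[
12t^3F^{312}+\frac{1+18t-45t^2+26t^3+t^4}{1-t}
\]
is a root of the cubic guessed in \cite{GK}.

\begin{corollary}
The growth rate of $\Sort(312)$, $\mathfrak A(312)$ and $\mathfrak F(3412)$ is the largest root $7.2958\ldots$ of $x^3-8x^2+5x+1$.
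\end{corollary}
\begin{proof}
The discriminant of \eqref{e:cubic} is $16t^3(1-t)(1-8t+5t^2+t^3)$. Its only zero with $0<|t|<1$ is $0.13706\ldots$, so this is the only possible singularity of $F^{312}$ in the open unit disc. The radius of convergence is at most $1/2$, since every nonempty state has at least two moves.
\end{proof}

\section{Open problems}\label{s:open}

The series $F^\sigma$ is now known for every pattern of length three, and it is always algebraic. We were not able to prove or disprove algebraicity for all longer patterns. In length four, Section~\ref{s:231} solves $2314$, $3412$ and $3421$, and eleven non-classes remain.

\begin{openproblem}
Is $F^\sigma$ algebraic for every $\sigma$? In particular, is it algebraic for $4123$ and $4132$?
\end{openproblem}

Our proof of Theorem~\ref{t:equi} compares two pairs of matrices, and does not produce a correspondence between sortable permutations and ascent sequences.

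\begin{openproblem}
Find a bijection between $\Sort_n(312)$ and $\mathfrak A_n(312)$ that preserves the statistics of Theorem~\ref{t:equi}.
\end{openproblem}

\end{document}
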